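\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\Jac}{\mathbf{Jac}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Betti}{\mathtt{Betti}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\HO}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sy}{\mathfrak{S}}
\renewcommand{\phi}{\varphi}

\begin{document}
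\title{Thom classes and the Hall algebra of the character stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Davison's theorem that the vanishing cycle cohomology attached to a brane tiling with a cut is the compactly supported cohomology of the character stack, and that the dual of the latter is a localized Hopf algebra in mixed Hodge structures. We write the Hall product as a cup product with Thom classes of matrix entries, followed by a divided difference. Compatibility with the coproduct then comes from setting some of these entries to zero. Neither the Thom--Sebastiani theorem nor the torus localization theorem is used.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma$ be a closed oriented surface of genus $g\geq 1$. Its local systems of rank $n$ form the \textit{character stack}
\[
\M^{\Betti}_{g,n}:=\left[\Big\{y^1,\ldots,y^{2g}\in\GL_n(\Cp)\ \Big|\ \prod_{k=1}^g[y^{2k-1},y^{2k}]=\Id\Big\}\Big/\GL_n(\Cp)\right],
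\]
where the inner brackets are group commutators. For a cohomologically graded mixed Hodge structure $L$ put $L\{i\}:=L\otimes\QQ(-i)[-2i]$. We study
\begin{equation}
\label{Hdef}
\HO^{\Betti}_g:=\bigoplus_{n\geq 0}\Big(\Ho_c(\M^{\Betti}_{g,n},\QQ)\{(1-g)n^2\}\Big)^*.
\end{equation}
The main theorem of Davison's paper \cite[Thm.5.6]{Da16} makes two assertions. The first identifies $\Ho_c(\M^{\Betti}_{g,n},\QQ)$, up to an explicit twist, with the vanishing cycle cohomology attached to any brane tiling of $\Sigma$ with a cut. The second is that $\HO^{\Betti}_g$ is a \textit{localized Hopf algebra} in graded mixed Hodge structures. The full statement is Theorem \ref{main} below.
\smallbreak
In \cite{Da16} the first assertion is deduced from the combinatorics of paths in a tiling \cite{Da11}, a Morita equivalence, and the dimensional reduction theorem of \cite{Da17}. The second is obtained by choosing a tiling and transporting two structures on vanishing cycle cohomology. These are the product of Kontsevich and Soibelman \cite{KoSo11}, which needs a Hodge theoretic Thom--Sebastiani isomorphism, and the compatible coproduct that is the main result of \cite{Da17}. Most of the work lies in the imported theorems, and they have since been revisited. Dimensional reduction was reproved by Kinjo \cite{Ki21} using the Fourier--Sato transform, and by Khan, Kinjo, Park and Safronov \cite[Sec.4]{KKPS25} using a vanishing statement for nearby cycles. Hennecart \cite{He25} generalizes the compatibility of product and coproduct to a Mackey formula, proved by localization on flag varieties and excess intersection for vanishing cycles. Jindal, Kaubrys and Latyntsev \cite{JKL26} prove a version for vertex coproducts on vanishing cycle cohomology.
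\smallbreak
We prove the two assertions independently of each other and of all these results. For the second, regard $\HO_g^{\Betti}$ as cohomology of $\GL_n(\Cp)^{2g}$ with supports in the zero locus of the surface relation $r$, and write $[s]$ for the Thom class of a function $s$. Given a splitting of the basis of $\Cp^n$ into sets $A$ and $B$, the product of classes $u$ and $v$ is a divided difference of
\[
p_A^*u\cdot p_B^*v\cdot\prod_{i\in A,\,j\in B}[r_{ij}][y^1_{ji}]\cdots[y^{2g}_{ji}],
\]
where $p_A$ and $p_B$ take diagonal blocks. Associativity comes from that of the cup product. The coproduct is restriction to block diagonal matrices, divided by a polynomial. Under this restriction each matrix entry either survives or vanishes identically, and in the latter case its Thom class becomes its weight. This gives the bialgebra axiom. For the first assertion, we read the relations of the tiling as a presentation of the fundamental groupoid of $\Sigma$, and we prove dimensional reduction by comparing a ball with its boundary sphere.
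\smallbreak
Several ideas are borrowed. The product is that of Schiffmann and Vasserot \cite{SV13}, written out for character stacks by Mistry \cite{Mi22}. The recipe for the coproduct and the passage to a maximal torus are from \cite{Da17}. The sorting of shuffles in (\ref{sort}) is the usual Mackey argument, and Proposition \ref{three}(b) is an elementary counterpart of the excess intersection step in \cite{He25}. Indexing by finite sets before symmetrizing follows the theory of species \cite{AM10}. The rescaling in Section \ref{dimred} is the standard argument for conic sheaves \cite[Sec.3.7]{KS90}. Our contribution is to organize the proof around the cup product above, so that it needs only the four standard facts listed in the next section.

\section{Cohomology with Supports and Vanishing Cycles}
\label{background}
Cohomology has rational coefficients and functors are derived. We allow direct limits of mixed Hodge structures, since localization produces them. Let $G$ be a product of general linear groups acting on a smooth variety $Y$ of pure dimension. As usual, each cohomology group of $[Y/G]$ is computed on $Y\times_G\Fr$ for a sufficiently large frame variety $\Fr$, with a twist by $\{-\dim\Fr\}$ in the case of compact supports.

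For an invariant locally closed subvariety $S\subset Y$ put
\[
\Ho_{G,S}(Y):=\Ho_G(U,U\setminus S),
\]
where $U$ is an invariant open set containing $S$ as a closed subset. We say that its elements \textit{have support} $S$. By excision the choice of $U$ does not matter. So we may pull back along maps that are defined only on an open set, and we may compute a product on any neighbourhood of its support. The facts we need are the following; see \cite{AF24,KS90,PS08}.
\begin{enumerate}
\item[(F1)] Pullback, the cup product $\Ho_{G,S}\otimes\Ho_{G,S'}\to\Ho_{G,S\cap S'}$, and enlargement of supports $\Ho_{G,S}\to\Ho_{G,S'}$ for $S$ closed in $S'$, are mutually compatible morphisms of mixed Hodge structures. The K\"unneth formula holds. A class on $Y\times\Cp$ with support $S\times\Cp$ has the same restriction to $Y\times\{0\}$ and to $Y\times\{1\}$.
\item[(F2)] (Poincar\'e duality) $\Ho_c([S/G],\QQ)^*\cong\Ho_{G,S}(Y)\{\dim G-\dim Y\}$.
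\item[(F3)] (Leray--Hirsch) For a maximal torus $T\subset G$ we have $\Ho_{T,S}(Y)=\Ho_T(\pt)\otimes_{\Ho_G(\pt)}\Ho_{G,S}(Y)$, and the Weyl group acts through the first factor.
\item[(F4)] Let $f$ be a regular function on a smooth variety $X$, and let $k$ be the inclusion of $X_{>0}:=f^{-1}(\mathbb{R}_{>0})$. The nearby cycles are $\psi_f:=(k_*\QQ)|_{f^{-1}(0)}$, and the vanishing cycles $\phi_f$ are defined by the triangle
\begin{equation}
\label{triangle}
\phi_f\to\QQ_{f^{-1}(0)}\to\psi_f\to\phi_f[1].
\end{equation}
The complex $\phi_f$ vanishes wherever $df\neq 0$. The triangle lifts to mixed Hodge modules \cite{Sa90}, and this defines the mixed Hodge structure on $\Ho_c(X,\phi_f)$.
\end{enumerate}

Let $\chi$ be a character of a torus $T$, identified with its class in $\Ho^2_T(\pt)$. A \textit{function of weight $\chi$} is an equivariant morphism $s$ from an invariant open subset of $Y$ to the representation $\Cp_\chi$. We denote by
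\[
[s]\in\Ho^2_{T,\{s=0\}}(Y)
\]
the pullback of the Thom class in $\Ho^2_{T,\{0\}}(\Cp_\chi)$. It has Hodge type $(1,1)$.

\begin{proposition}
\label{thom}
Let $s$ and $s'$ be functions of weight $\chi$.
\begin{enumerate}
\item[(a)] If $s$ is defined on all of $Y$, the image of $[s]$ in $\Ho_T(Y)$ is $\chi$. In particular $[s]=\chi$ if $s$ vanishes identically.
\item[(b)] If $\xi$ has support $S$, and $s,s'$ are defined near $S$ and agree on $S$, then $\xi\cdot[s]=\xi\cdot[s']$.
\end{enumerate}
\end{proposition}
\begin{proof}
Forgetting the support of the Thom class of $\Cp_\chi$ gives its Euler class $\chi$, which proves (a). For (b), the class $\xi\cdot[(1-t)s+ts']$ on $Y\times\Cp$ has support $(S\cap\{s=0\})\times\Cp$. Restrict it to $t=0$ and $t=1$.
\end{proof}

\section{The Hopf Algebra of the Character Stack}
\label{hopf}
For a finite set $I$ let $P_I:=\QQ[x_i\mid i\in I]$, with each $x_i$ of degree $2$ and type $(1,1)$. Let $\Lambda_I\subset P_I$ be the invariants of the symmetric group $\Sy_I$. For $I=A\sqcup B$ put
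\[
\Lambda_{A,B}:=\Lambda_A\otimes\Lambda_B,\qquad R_{A,B}:=\prod_{i\in A,\,j\in B}(x_j-x_i)\in\Lambda_{A,B}.
\]
We write $n=|I|$, $a=|A|$, $b=|B|$ and so on. An object that depends only on these cardinalities may be indexed either by the sets or by the numbers. We denote by $\sigma$ the exchange of the middle factors of a fourfold tensor product, with the Koszul sign.

\begin{definition}
\label{lochopf}
Let $\HO=\bigoplus_{n\geq0}\HO_n$, where $\HO_0=\QQ$ and $\HO_n$ is a $\Lambda_n$-module in graded mixed Hodge structures. A \textit{localized bialgebra} structure on $\HO$ consists of $\Lambda_{a+b}$-linear morphisms
\[
m_{a,b}\colon\HO_a\otimes\HO_b\to\HO_{a+b},\qquad
\delta_{a,b}\colon\HO_{a+b}\to(\HO_a\otimes\HO_b)[R_{a,b}^{-1}],
\]
equal to the identity if $ab=0$, such that $m$ is associative, $\delta$ is coassociative, and for $a+b=c+d$
\begin{equation}
\label{axiom}
\delta_{c,d}\,m_{a,b}=\sum_{\substack{a_1+a_2=a,\ b_1+b_2=b\\ a_1+b_1=c}}(m_{a_1,b_1}\otimes m_{a_2,b_2})\,\sigma\,(\delta_{a_1,a_2}\otimes\delta_{b_1,b_2}).
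\end{equation}
Maps are extended to localizations by linearity. Thus (\ref{axiom}) takes values in $(\HO_c\otimes\HO_d)[R_{c,d}^{-1}]$; note that $R_{a_1,a_2}R_{b_1,b_2}$ divides $R_{c,d}$.

We call $\HO$ a \textit{localized Hopf algebra} if it also has an antipode. This is a family of $\Lambda_n$-linear endomorphisms $\varsigma$ of the $\HO_n$ such that $m(\varsigma\otimes\id)\delta$ and $m(\id\otimes\varsigma)\delta$ equal the projection to $\HO_0$. To form these two composites one inverts $\prod_{i\neq j}(x_i-x_j)\in\Lambda_n$.
\end{definition}

The bialgebra structure is the one meant in \cite[Rem.3.10]{Da16} and \cite{Da17}; see Remark \ref{compare}. We include the antipode for completeness.
\smallbreak
Let $G_I:=\GL(\Cp^I)$, with diagonal torus $T_I$, act on $Y_I:=G_I^{2g}$ by conjugation. Put $r(y):=\prod_{k=1}^g[y^{2k-1},y^{2k}]-\Id$ and $Z_I:=r^{-1}(0)\subset Y_I$, and define
\[
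\HO_I:=\Ho_{G_I,Z_I}(Y_I)\{-gn^2\},\qquad\KK_I:=\Ho_{T_I,Z_I}(Y_I)\{-gn^2\}.
\]
Since $(1-2g)n^2+(g-1)n^2=-gn^2$, fact (F2) identifies $\HO_I$ with the $n$th summand of (\ref{Hdef}). By (F3) we have $\KK_I=P_I\otimes_{\Lambda_I}\HO_I$ and $\HO_I=\KK_I^{\Sy_I}$.
\smallbreak
Let $I=A\sqcup B$. Write $p_A$ and $p_B$ for the maps from $Y_I$ to $Y_A$ and $Y_B$ that take diagonal blocks, defined where these blocks are invertible. The matrix entries $y^k_{ij}$ and $r_{ij}$ are functions of weight $x_i-x_j$ on $Y_I$. Put
\[
\theta_{A,B}:=\prod_{i\in A,\,j\in B}\theta_{ij},\qquad\theta_{ij}:=[r_{ij}][y^1_{ji}]\cdots[y^{2g}_{ji}].
\]
The product of all the weights occurring in $\theta_{A,B}$ is $R_{A,B}\,e_{A,B}$, where
\[
e_{A,B}:=(-1)^{ab}R_{A,B}^{2g}=e_{B,A}.
\]
The support of $\theta_{A,B}$ consists of the block upper triangular $y$ for which $r(y)$ is block diagonal. For such $y$ the blocks of $r(y)$ are $r(p_Ay)$ and $r(p_By)$. So for $u\in\KK_A$ and $v\in\KK_B$ the class
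\begin{equation}
\label{mu}
\mu_{A,B}(u\otimes v):=p_A^*u\cdot p_B^*v\cdot\theta_{A,B}
\end{equation}
has as its support the closed set $Z_{A,B}\subset Z_I$ of block upper triangular points. Enlarging the support gives a map $\mu_{A,B}\colon\KK_A\otimes\KK_B\to\KK_I$. The block diagonal embedding $\iota_{A,B}\colon Y_A\times Y_B\to Y_I$ pulls $Z_I$ back to $Z_A\times Z_B$, so we may also define
\[
\delta_{A,B}:=e_{A,B}^{-1}\,\iota_{A,B}^*\colon\KK_I\to(\KK_A\otimes\KK_B)[R_{A,B}^{-1}].
\]
Both maps are $P_I$-linear and natural for bijections of finite sets. In particular they are $\Sy_A\times\Sy_B$-equivariant.

\begin{proposition}
\label{three}
The following identities hold.
\begin{enumerate}
\item[(a)] For $I=A\sqcup B\sqcup C$,
\[
\mu_{A\sqcup B,C}(\mu_{A,B}\otimes\id)=\mu_{A,B\sqcup C}(\id\otimes\mu_{B,C}).
\]
\item[(b)] For $I=A\sqcup B=C\sqcup D$, put $A_1=A\cap C$, $A_2=A\cap D$, $B_1=B\cap C$ and $B_2=B\cap D$. Then
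\[
\delta_{C,D}\,\mu_{A,B}=R_{A_1,B_2}R_{A_2,B_1}\,(\mu_{A_1,B_1}\otimes\mu_{A_2,B_2})\,\sigma\,(\delta_{A_1,A_2}\otimes\delta_{B_1,B_2}).
\]
\item[(c)] For $I=A\sqcup B$, the map $\mu_{A,B}\,\delta_{A,B}\colon\KK_I\to\KK_I[R_{A,B}^{-1}]$ is multiplication by $R_{A,B}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The left hand side sends $u\otimes v\otimes w$ to
\[
p_A^*u\cdot p_B^*v\cdot p_C^*w\cdot p_{A\sqcup B}^*\theta_{A,B}\cdot\theta_{A\sqcup B,C}.
\]
On the support of the last factor $y$ is block triangular, so $r_{ij}(p_{A\sqcup B}y)=r_{ij}(y)$ there for $i\in A$ and $j\in B$. By Proposition \ref{thom}(b) the class equals $p_A^*u\cdot p_B^*v\cdot p_C^*w\cdot\prod\theta_{ij}$, where the $\theta_{ij}$ are formed on $Y_I$ and $(i,j)$ runs over $(A\times B)\sqcup(A\times C)\sqcup(B\times C)$. The same argument brings the right hand side to this form.

(b) Restrict (\ref{mu}) to $Y_C\times Y_D$, where $y$ and $r(y)$ are block diagonal. If $i$ and $j$ both lie in $C$, or both lie in $D$, then $\theta_{ij}$ restricts to the class of the same name on $Y_C$ or $Y_D$. Otherwise all the entries occurring in $\theta_{ij}$ vanish identically, and by Proposition \ref{thom}(a) it restricts to the product of their weights. Hence
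\[
\iota_{C,D}^*\theta_{A,B}=q\cdot\theta_{A_1,B_1}\otimes\theta_{A_2,B_2},\qquad q:=R_{A_1,B_2}R_{A_2,B_1}\,e_{A_1,B_2}\,e_{A_2,B_1}.
\]
Also $p_A\iota_{C,D}=\iota_{A_1,A_2}(p_{A_1}\times p_{A_2})$, and likewise for $B$. Therefore
\[
\iota_{C,D}^*\,\mu_{A,B}=q\,(\mu_{A_1,B_1}\otimes\mu_{A_2,B_2})\,\sigma\,(\iota_{A_1,A_2}^*\otimes\iota_{B_1,B_2}^*).
\]
Now divide by $e_{C,D}=e_{A_1,A_2}\,e_{B_1,B_2}\,e_{A_1,B_2}\,e_{A_2,B_1}$.

(c) Let $\lambda_t$ multiply the off-diagonal blocks of a matrix by $t\in\Cp$. It is an endomorphism of the block upper triangular group. So the map $\lambda(y,t):=\lambda_ty$ to $Y_I$ is defined near all $(y,t)$ with $y$ block upper triangular, and $r(\lambda_ty)=\lambda_tr(y)$ for such $y$. It follows that for $h\in\KK_I$ the class $\lambda^*h\cdot\theta_{A,B}$ has support $Z_{A,B}\times\Cp$. Its restrictions to $t=0$ and $t=1$ give $\mu_{A,B}\iota_{A,B}^*h=h\cdot\theta_{A,B}$. In $\KK_I$ the right hand side is $R_{A,B}\,e_{A,B}\,h$, by Proposition \ref{thom}(a).
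\end{proof}

It remains to pass to symmetric group invariants. The map $\delta_{A,B}$ already takes $\HO_I$ to $(\HO_A\otimes\HO_B)[R_{A,B}^{-1}]$. For the product we use the $\Lambda_I$-linear \textit{divided difference}
\[
\partial_{A,B}\colon\Lambda_{A,B}\to\Lambda_I,\qquad f\mapsto\sum_{w\in\Sy_I/(\Sy_A\times\Sy_B)}w\big(f/R_{A,B}\big).
\]
The sum is a polynomial, because its product with the Vandermonde determinant is an alternating polynomial. Since $\KK_I$ may have torsion, we always apply such operators to the first factor of $P_I\otimes_{\Lambda_I}\HO_I$. With this understanding we define
\[
m_{A,B}\colon\HO_A\otimes\HO_B\xrightarrow{\mu_{A,B}}\KK_I^{\Sy_A\times\Sy_B}=\Lambda_{A,B}\otimes_{\Lambda_I}\HO_I\xrightarrow{\partial_{A,B}}\HO_I.
\]
By naturality $m_{A,B}$ and $\delta_{A,B}|_{\HO_I}$ depend only on $a$ and $b$.

\begin{proposition}
\label{ishopf}
The maps $m$ and $\delta$ make $\HO_g^{\Betti}$ a localized Hopf algebra in cohomologically graded mixed Hodge structures.
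\end{proposition}
\begin{proof}
Say that a morphism $L\{d\}\to L'$ has twist $d$. The class $\theta_{A,B}$ is a product of $(2g+1)ab$ Thom classes, and $gn^2-ga^2-gb^2=2gab$. So by (F1) the maps $\mu_{A,B}$ and $\iota_{A,B}^*$ have twists $ab$ and $2gab$. These cancel the twists of $\partial_{A,B}$ and $e_{A,B}^{-1}$, so $m$ and $\delta$ are morphisms of graded mixed Hodge structures. They are $\Lambda_I$-linear, and equal to the identity if $ab=0$.

We will twice use that $\mu_{C,D}$ and $\delta_{C,D}$ commute with divided differences taken within $C$ and within $D$. To see this, put $\Gamma=\Sy_C\times\Sy_D$. By (F3), an element of the domain of such an operator $\partial$ is a sum of terms $fh$, where $f$ is a polynomial in the domain of $\partial$ and $h$ is $\Gamma$-invariant. For any such $f$ and $h$ we have $\partial(fh)=\partial(f)h$. The two maps are $P_I$-linear and preserve $\Gamma$-invariants, so they commute with $\partial$. The same holds after inverting the $\Gamma$-invariant element $R_{C,D}$.

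\textit{Associativity.} By the previous paragraph,
\[
m_{A\sqcup B,C}(m_{A,B}\otimes\id)=\partial_{A\sqcup B,C}\,\partial_{A,B}\,\mu_{A\sqcup B,C}(\mu_{A,B}\otimes\id),
\]
and similarly for the other bracketing. Both $\partial_{A\sqcup B,C}\partial_{A,B}$ and $\partial_{A,B\sqcup C}\partial_{B,C}$ send a polynomial $f$ to the sum of $w\big(f/(R_{A,B}R_{A,C}R_{B,C})\big)$ over $\Sy_I/(\Sy_A\times\Sy_B\times\Sy_C)$. Now apply Proposition \ref{three}(a).

\textit{Coassociativity.} Both iterated coproducts are restriction to $Y_A\times Y_B\times Y_C$, divided by $e_{A,B}\,e_{A,C}\,e_{B,C}$.

\textit{Compatibility.} Fix $I=C\sqcup D$. Let $A$ run over the subsets of $I$ of size $a$, let $B=I\setminus A$, and use the notation of Proposition \ref{three}(b). Let $\mathcal{A}$ contain one such $A$ for each possible value of $a_1$, that is, one from each $\Sy_C\times\Sy_D$-orbit. For $f\in\Lambda_{a,b}$ write $f_A\in\Lambda_{A,B}$ for its relabelling. Since $R_{A,B}=R_{A_1,B_1}R_{A_2,B_2}R_{A_1,B_2}R_{A_2,B_1}$, summing orbit by orbit gives
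\begin{equation}
\label{sort}
\partial_{a,b}f=\sum_A\frac{f_A}{R_{A,B}}=\sum_{A\in\mathcal{A}}(\partial_{A_1,B_1}\otimes\partial_{A_2,B_2})\left(\frac{f_A}{R_{A_1,B_2}R_{A_2,B_1}}\right).
\end{equation}
The denominators on the right divide $R_{C,D}$. So the outer terms are equal as $\Lambda_I$-linear maps $\Lambda_{a,b}\to\Lambda_{C,D}[R_{C,D}^{-1}]$, and they remain equal after tensoring with $\HO_I$. For $u\in\HO_a$ and $v\in\HO_b$ we may therefore substitute $\mu_{A,B}(u\otimes v)$ for $f_A$ in the outer terms. Apply $\delta_{C,D}$, move it past the divided differences, and use Proposition \ref{three}(b). The denominators cancel, leaving
\[
\delta_{C,D}\,m_{a,b}=\sum_{A\in\mathcal{A}}(\partial_{A_1,B_1}\mu_{A_1,B_1}\otimes\partial_{A_2,B_2}\mu_{A_2,B_2})\,\sigma\,(\delta_{A_1,A_2}\otimes\delta_{B_1,B_2}).
\]
This is (\ref{axiom}).

\textit{Antipode.} Invert $\prod_{i\neq j}(x_i-x_j)$. For $h\in\HO_I$, Proposition \ref{three}(c) gives $m_{A,B}\delta_{A,B}h=\partial_{A,B}(R_{A,B})h=\binom{n}{a}h$. Since $\sum_a(-1)^a\binom{n}{a}=0$ for $n>0$, we may take $\varsigma=(-1)^n$ on $\HO_n$.
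\end{proof}

\section{The link between Brane Tilings and the Fundamental Groupoid}
\label{tilings}
A \textit{brane tiling} $\Delta$ is a graph embedded in $\Sigma$ whose complementary regions are discs, and whose vertices are coloured so that each edge has one black end and one white end. Let $V(\Delta)$ be its number of vertices. The dual cell decomposition of $\Sigma$ has a 2-cell for each vertex $v$ of $\Delta$. Orient its edges clockwise around the black cells, and hence anticlockwise around the white ones. Its 1-skeleton is then a quiver $Q=Q_\Delta$, with vertices $Q_0$ and arrows $Q_1$, and the cell of $v$ is attached along an oriented cycle $c_v$. The potential is
\[
W=W_\Delta:=\sum_{v\text{ white}}c_v-\sum_{v\text{ black}}c_v.
\]
No terms cancel here, since a black and a white cell with the same boundary cycle would close up to a sphere.
\smallbreak
A \textit{cut} is a set $E\subset Q_1$ such that $W$ is homogeneous of degree one in the arrows of $E$. Thus every $c_v$ contains exactly one arrow of $E$. Each $\alpha\in E$ lies on one white cycle $\alpha w_\alpha$ and one black cycle $\alpha b_\alpha$, where the paths $w_\alpha$ and $b_\alpha$ avoid $E$. So $E$ pairs off the vertices of $\Delta$, and
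\begin{equation}
\label{cut}
|E|=V(\Delta)/2,\qquad W=\sum_{\alpha\in E}\alpha(w_\alpha-b_\alpha).
\end{equation}
Let $\widetilde{\Cp Q}$ be the path algebra with the arrows outside $E$ inverted. The Jacobi algebra $\Jac(\widetilde{\Cp Q},W)$ is its quotient by the cyclic derivatives $\partial W/\partial\alpha$, for $\alpha\in Q_1$. The stack of representations of $\widetilde{\Cp Q}$ with dimension vector $(n,\ldots,n)$ is $[X/G]$, where
\[
G=\GL_n(\Cp)^{Q_0},\qquad Y=\GL_n(\Cp)^{Q_1\setminus E},\qquad X=Y\times\Mat_{n\times n}(\Cp)^E.
\]
By (\ref{cut}) the function $f=\tr(W)$ on $X$ is
\begin{equation}
\label{trW}
f(y,z)=\sum_{\alpha\in E}\tr\big(z_\alpha(w_\alpha(y)-b_\alpha(y))\big).
\end{equation}
The partial derivatives of $\tr(W)$ are the matrix entries of the cyclic derivatives of $W$. Hence the substack $\Rep_{(n,\ldots,n)}(\Jac(\widetilde{\Cp Q},W))\subset[X/G]$ is the critical locus of $f$.

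\begin{proposition}
\label{groupoid}
Let $Z\subset Y$ be the locus of $y$ for which $f(y,-)=0$. Then $[Z/G]\cong\M^{\Betti}_{g,n}$.
\end{proposition}
\begin{proof}
By van Kampen's theorem, the fundamental groupoid $\pi_1(\Sigma,Q_0)$ is generated by $Q_1$ subject to the relations $c_v=1$. These read $\alpha w_\alpha=1=\alpha b_\alpha$ for $\alpha\in E$. Eliminating these $\alpha$ leaves the generators $Q_1\setminus E$ and the relations $w_\alpha=b_\alpha$, which by (\ref{trW}) are the equations of $Z$. So $Z$ parametrizes functors $\pi_1(\Sigma,Q_0)\to\GL_n(\Cp)$. Choosing $o\in Q_0$, and a path from $o$ to each other vertex, gives
\[
Z\cong\Hom(\pi_1(\Sigma,o),\GL_n(\Cp))\times\GL_n(\Cp)^{Q_0\setminus\{o\}}.
\]
The normal subgroup $\GL_n(\Cp)^{Q_0\setminus\{o\}}\subset G$ acts trivially on the first factor and by translation on the second. Dividing by it leaves the first factor with its conjugation action.
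\end{proof}

\begin{remark}
\label{compare}
In \cite{Da16,Da17} the localization is taken at Euler classes built from the tautological bundles at the vertices of $Q$, and $\sigma$ is corrected by a sign and a ratio of such classes. In our setting this reduces to Definition \ref{lochopf}. Indeed the invertible arrows generate a connected groupoid, so they identify all the tautological bundles. The Euler classes thus become powers of $R_{a,b}$, up to sign. The correction becomes a power of $(-1)^{|Q_1|-|Q_0|}$, and $|Q_1|-|Q_0|=2g-2+2|E|$ is even.
\end{remark}

\section{Dimensional Reduction by Rescaling}
\label{dimred}
We now prove the case of Davison's dimensional reduction theorem \cite[Thm.A.1]{Da17} that we need.

\begin{proposition}
\label{reduction}
Let $\pi\colon X\to Y$ be a $G$-equivariant vector bundle of rank $d$ on a smooth variety. Let $f$ be an invariant regular function on $X$ that is linear on the fibres, and let $Z\subset Y$ be the locus over which it vanishes identically. There is an isomorphism of graded mixed Hodge structures
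\[
\Ho_c([X/G],\phi_f)\cong\Ho_c([Z/G],\QQ)\{d\}.
\]
\end{proposition}
\begin{proof}
The hypotheses pass to $X\times_G\Fr\to Y\times_G\Fr$, so we may assume that $G$ is trivial. Outside $\pi^{-1}(Z)$ the derivative of $f$ along the fibres is nonzero, so $\phi_f$ is supported on $\pi^{-1}(Z)$. Restricting (\ref{triangle}) to $\pi^{-1}(Z)$ gives a morphism of mixed Hodge structures
\[
\Ho_c(X,\phi_f)\to\Ho_c(\pi^{-1}(Z),\QQ)\cong\Ho_c(Z,\QQ)\{d\}.
\]
It is bijective, and so an isomorphism, if $\Ho_c(\pi^{-1}(Z),\psi_f)=0$. By base change for $\pi_!$ it is enough to show that $\Ho_c(F,\psi_f)=0$ for the fibre $F$ over each $y\in Z$.

Trivialize the bundle near $y$ and choose a Hermitian norm on $F$. For compact $K\subset F$ we have
\[
\Ho(K,\psi_f)=\varinjlim_O\Ho(O\cap X_{>0},\QQ),
\]
where $O$ runs over the open neighbourhoods of $K$ in $X$. Take for $K$ the closed ball $B_\rho$ of radius $\rho$, and then its boundary sphere $\partial B_\rho$. Cofinal systems of neighbourhoods are given by
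\[
N\times\{|z|<\rho+\epsilon\}\quad\text{and}\quad N\times\{\rho-\epsilon<|z|<\rho+\epsilon\},
\]
for $N$ a small neighbourhood of $y$ and $0<\epsilon<\rho$. The set $X_{>0}$ misses the zero section and is stable under positive rescaling of $z$. In polar coordinates it therefore meets these neighbourhoods in
\[
L\times(0,\rho+\epsilon)\quad\text{and}\quad L\times(\rho-\epsilon,\rho+\epsilon),
\]
where $L=X_{>0}\cap(N\times\{|z|=1\})$. The inclusion of the second set in the first is a homotopy equivalence. So $\Ho(B_\rho,\psi_f)\to\Ho(\partial B_\rho,\psi_f)$ is an isomorphism, which means that $\Ho_c(B_\rho\setminus\partial B_\rho,\psi_f)=0$. The direct limit over $\rho$ gives $\Ho_c(F,\psi_f)=0$.
\end{proof}

\begin{theorem}[{Davison \cite[Thm.5.6]{Da16}}]
\label{main}
Let $\Delta$ be a brane tiling of a surface $\Sigma$ of genus $g\geq1$, and let $E$ be a cut of $(Q_\Delta,W_\Delta)$. For every $n$ there is an isomorphism of graded mixed Hodge structures
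\begin{multline*}
\Ho_c\big(\Rep_{(n,\ldots,n)}(\Jac(\widetilde{\Cp Q_\Delta},W_\Delta)),\phi_{\tr(W_\Delta)}\big)\\
\cong\Ho_c\big(\Rep_n(\Cp[\pi_1(\Sigma)]),\QQ\big)\{V(\Delta)n^2/2\}.
\end{multline*}
Moreover, for every $g\geq1$, $\HO^{\Betti}_g$ is a localized Hopf algebra in cohomologically graded mixed Hodge structures.
\end{theorem}
\begin{proof}
Use the notation of Section \ref{tilings}. Since $\phi_f$ is supported on the critical locus of $f$, the left hand side is $\Ho_c([X/G],\phi_f)$. By (\ref{cut}) and (\ref{trW}), Proposition \ref{reduction} applies to $X\to Y$ with $d=V(\Delta)n^2/2$. Proposition \ref{groupoid} identifies $[Z/G]$ with $\M^{\Betti}_{g,n}=\Rep_n(\Cp[\pi_1(\Sigma)])$. The last assertion is Proposition \ref{ishopf}.
\end{proof}

\section{Conclusion and further directions}
We close by relating the operations of Section \ref{hopf} to the familiar ones. Nothing in this section is needed for Theorem \ref{main}.
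\smallbreak
The product $m$ is the two-dimensional Hall product for the standard presentation of $\pi_1(\Sigma)$, as defined in \cite[Sec.3.1]{Mi22}. That definition has three steps, which read as follows under (F2). The refined pullback to $Z_{A,B}$ sends $u\otimes v$ to the class $p_A^*u\cdot p_B^*v\cdot\prod[r_{ij}]$ on the block triangular locus. Pushing forward from this locus to $Y_I$ multiplies by its Thom class $\prod[y^k_{ji}]$. Integration over the Grassmannian is $\partial_{A,B}$. Mistry \cite[Thm.1.1]{Mi22} shows that the presentation coming from a brane tiling gives the same algebra. Two-dimensional products are compared with those on vanishing cycle cohomology, up to sign, in \cite{He25,RS17,YZ20}. We neither use nor reprove these comparisons. Once the product is fixed there is no choice of coproduct.

\begin{proposition}
If $(m,\delta')$ is a localized bialgebra structure on $\HO^{\Betti}_g$, then $\delta'=\delta$.
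\end{proposition}
\begin{proof}
Let $I=C\sqcup D$ with $C$ and $D$ nonempty, and assume inductively that the coproducts agree in rank less than $|I|$. By (\ref{axiom}) the difference $\eta=\delta_{C,D}-\delta'_{C,D}$ kills the image of $m_{C,D}$. Extend $\eta$ linearly to $\Lambda_{C,D}[R_{C,D}^{-1}]\otimes_{\Lambda_I}\HO_I$. Poincar\'e duality for the Grassmannian provides $\Lambda_I$-bases $(f_k)$ and $(f_k^*)$ of $\Lambda_{C,D}$ that are dual for the pairing $\partial_{C,D}(ff')$. Then $\mu_{C,D}(\xi)=\sum_kf_k\,m_{C,D}(f_k^*\xi)$ for $\xi\in\HO_C\otimes\HO_D$, so $\eta\,\mu_{C,D}=0$. Proposition \ref{three}(c) now gives $R_{C,D}\,\eta=0$, and hence $\eta=0$.
\end{proof}

Section \ref{hopf} uses very little about the surface relation. It applies to any group presented by $k$ generators and $l$ relations with $k+l$ odd. One puts into $\theta_{ij}$ a Thom class for each generator and each relation, replaces $g$ by $(k+l-1)/2$ in the twist, and takes $e_{A,B}=(-1)^{lab}R_{A,B}^{k+l-1}$. Davison's conjecture relating $\HO^{\Betti}_g$ to twisted character varieties \cite[Conj.1.1]{Da16} is specific to surfaces, and we make no claim about it here.

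\end{document}
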